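\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\0}{\boldsymbol{0}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Short Proof of the Sharp Condition for Exact Support Recovery
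With Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wen, Zhou, Wang, Tang and Mo proved that orthogonal matching pursuit (OMP)
finds the support of a $K$-sparse signal $\x$ from $\y=\A\x+\vv$, where
$\|\vv\|_2\leq\epsilon$, whenever the restricted isometry constant of $\A$ obeys
$\delta_{K+1}<1/\sqrt{K+1}$ and every nonzero entry of $\x$ exceeds
$2\epsilon/(1-\sqrt{K+1}\,\delta_{K+1})$ in magnitude.
We give a short, self-contained proof of this theorem with the same constants.
The restricted isometry property keeps the correlations computed by OMP close to
the current estimation error, while a wrong selection would force them apart by the
triangle and Cauchy--Schwarz inequalities.
The projection matrices, parametrized norm identities and separate noise analysis
of earlier proofs are not needed.
\end{abstract}

\begin{IEEEkeywords}
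Compressed sensing, orthogonal matching pursuit, restricted isometry constant,
support recovery.
\end{IEEEkeywords}

\section{Introduction}

Compressed sensing deals with measurements of the form
\begin{equation}
\label{e:model}
\y=\A\x+\vv .
\end{equation}
Here $\A\in\mathbb{R}^{m\times n}$ and $\y\in\mathbb{R}^m$ are given, the unknown
$\x\in\mathbb{R}^n$ is $K$-sparse (it has at most $K$ nonzero entries), and the noise
obeys $\|\vv\|_2\leq\epsilon$.
Orthogonal matching pursuit (OMP) \cite{TroG07} looks for the support of $\x$ one
index at a time. We recall it in Algorithm~\ref{a:OMP}, where ties may be broken
arbitrarily.

\begin{algorithm}[h!]
\caption{OMP with stopping rule $\|\rr^k\|_2\leq\epsilon$}
\label{a:OMP}
Input: $\y$, $\A$ and $\epsilon$.\\
Start from $k=0$, $S_0=\emptyset$, $\x^0=\0$, $\rr^0=\y$.\\
While $\|\rr^k\|_2>\epsilon$:
\begin{algorithmic}[1]
\STATE $k=k+1$,
\STATE choose $s^k\in\argmax_{1\leq i\leq n}|\langle\rr^{k-1},\A_i\rangle|$,
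\STATE $S_k=S_{k-1}\cup\{s^k\}$,
\STATE $\x^k=\argmin_{\z:\,\supp(\z)\subseteq S_k}\|\y-\A\z\|_2$,
\STATE $\rr^k=\y-\A\x^k$.
\end{algorithmic}
Output: $S_k$ and $\x^k$.
\end{algorithm}

Guarantees for OMP are often phrased through the restricted isometry property (RIP)
\cite{CanT05}. For $1\leq s\leq n$, the restricted isometry constant $\delta_s$ is the
least number for which every $s$-sparse $\z$ satisfies
\begin{equation}
\label{e:RIP}
(1-\delta_s)\|\z\|_2^2\leq\|\A\z\|_2^2\leq(1+\delta_s)\|\z\|_2^2 .
\end{equation}

Without noise, Davenport and Wakin \cite{DavW10} proved recovery in $K$ iterations
for $\delta_{K+1}<1/(3\sqrt K)$. The threshold was raised to $1/(1+\sqrt K)$ in
\cite{Mal11,MoS12,WanS12} and to $(\sqrt{4K+1}-1)/(2K)$ in \cite{ChaW14}.
Mo \cite{Mo15} then reached
\begin{equation}
\label{e:delta}
\delta_{K+1}<\frac{1}{\sqrt{K+1}},
\end{equation}
which the examples in \cite{WenZL13,Mo15} show to be best possible.

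With noise, the nonzero entries of $\x$ must also be large enough. After the results of
\cite{SheL15,WuHC13,ChaW14}, which ask more of $\delta_{K+1}$, Wen, Zhou, Wang, Tang
and Mo \cite{Wen16,Wen17} proved exact support recovery under \eqref{e:delta}.
Ge and Chen \cite{GeC17} extended their theorem to partially known supports.
The requirement on the entries was relaxed by Liu, Fang and Liu \cite{LiuFL17} and,
for block sparse signals, by Li and Wen \cite{LiW18}.

This paper gives a simpler proof of \cite[Theorem~1]{Wen16}, using only
\eqref{e:RIP} and elementary linear algebra. The idea is to compare the correlation
vector $\A^T\rr^k$ with the error $\x-\x^k$ in a single Euclidean norm, taken over the
true support together with one wrong index.

Section~\ref{s:main} contains the complete proof. Section~\ref{s:com} sets it beside
the earlier proofs and records the ideas it borrows, and Section~\ref{s:con} concludes.

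{\it Notation:} We write $\Omega=\supp(\x)=\{i:x_i\neq0\}$,
$\mu=\min_{i\in\Omega}|x_i|$ (with $\mu=\infty$ if $\x=\0$) and $\delta=\delta_{K+1}$.
Since $\delta_{K+1}$ is defined, $n>K$. The $i$-th column of $\A$ is $\A_i$.
For an index set $S$, the matrix $\A_S$ and the vector $\z_S$ keep the columns of $\A$
and the entries of $\z$ with indices in $S$. For matrices, $\|\cdot\|_2$ is the
spectral norm.

\section{A short proof of exact support recovery under $l_2$ bounded noise}
\label{s:main}

The constant $\sqrt{K+1}$ comes from the following fact about two vectors.

\begin{lemma}
\label{l:main}
Let $\g,\h\in\mathbb{R}^n$, where $\supp(\h)\subseteq\Omega$ and $\g_\Omega$ has at
most $p$ nonzero entries. If $|g_j|=\|\g\|_\infty$ for some $j\notin\Omega$, then
\[
\|\h\|_2\leq\sqrt{p+1}\,\|(\g-\h)_{\Omega\cup\{j\}}\|_2 .
\]
\end{lemma}

{\em Proof.} Put $\dd=\g-\h$. As $h_j=0$, we have
$\|\g_\Omega\|_2\leq\sqrt p\,|g_j|=\sqrt p\,|d_j|$.
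The triangle inequality and the Cauchy--Schwarz inequality in $\mathbb{R}^2$ now give
\begin{equation}
\label{e:CS}
\|\h\|_2\leq\|\dd_\Omega\|_2+\sqrt p\,|d_j|
\leq\sqrt{p+1}\,\|\dd_{\Omega\cup\{j\}}\|_2 ,
\end{equation}
as claimed. \hfill$\Box$

\textit{Example}: Take $n=p+1$, $\Omega=\{1,\ldots,p\}$,
$\h=(1,\ldots,1,0)^T$ and $\g=\frac{p}{p+1}(1,\ldots,1)^T$.
Then $\|\h\|_2^2=p$ and $\|\g-\h\|_2^2=p/(p+1)$, so the lemma holds with equality.

We can now state the theorem of Wen et al.\ \cite[Theorem~1]{Wen16}.

\begin{theorem}
\label{t:l2}
In \eqref{e:model}, let $\x$ be $K$-sparse, let $\|\vv\|_2\leq\epsilon$, and let $\A$
satisfy \eqref{e:delta}. If
\begin{equation}
\label{e:xmin}
\min_{i\in\Omega}|x_i|>\frac{2\epsilon}{1-\sqrt{K+1}\,\delta_{K+1}},
\end{equation}
then Algorithm~\ref{a:OMP} stops after exactly $|\Omega|$ iterations and returns the
index set $\Omega$.
\end{theorem}

The only other ingredient is a standard estimate (see \cite[Ch.~6]{FouR13}), whose
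proof we include.

\begin{lemma}
\label{l:RIP}
If $\supp(\h)\subseteq\Lambda$, $|\Lambda|\leq K+1$ and $\g=\A^T(\A\h+\vv)$, then
\[
\|(\g-\h)_\Lambda\|_2\leq\delta\|\h\|_2+\sqrt{1+\delta}\,\|\vv\|_2 .
\]
\end{lemma}

{\em Proof.} We have
\[
(\g-\h)_\Lambda=(\A_\Lambda^T\A_\Lambda-\I)\h_\Lambda+\A_\Lambda^T\vv .
\]
By \eqref{e:RIP}, the eigenvalues of the symmetric matrix $\A_\Lambda^T\A_\Lambda$ lie
in $[1-\delta,1+\delta]$. Hence $\|\A_\Lambda^T\A_\Lambda-\I\|_2\leq\delta$ and
$\|\A_\Lambda^T\|_2\leq\sqrt{1+\delta}$. \hfill$\Box$

\medskip
{\em Proof of Theorem~\ref{t:l2}.}
Suppose that $S_k$ is a proper subset of $\Omega$, and put
\[
p=|\Omega\setminus S_k|,\qquad \h=\x-\x^k,\qquad \g=\A^T\rr^k .
\]
Then $1\leq p\leq K$ and $\rr^k=\A\h+\vv$. The error $\h$ is supported in $\Omega$ and
agrees with $\x$ on $\Omega\setminus S_k$. Thus $\|\h\|_2\geq\sqrt p\,\mu$, and
\eqref{e:delta} and \eqref{e:xmin} give
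\begin{equation}
\label{e:large}
\|\h\|_2>\sqrt{K+1}\,\delta\|\h\|_2+2\sqrt p\,\epsilon .
\end{equation}

{\em Step 1: selection.}
By the normal equations for line~4, $\g$ vanishes on $S_k$, so $\g_\Omega$ has at most
$p$ nonzero entries. If $|g_j|=\|\g\|_\infty$ for some $j\notin\Omega$, then
Lemmas~\ref{l:main} and~\ref{l:RIP}, with $\Lambda=\Omega\cup\{j\}$, yield
\begin{equation}
\label{e:small}
\|\h\|_2\leq\sqrt{p+1}\,\bigl(\delta\|\h\|_2+\sqrt{1+\delta}\,\epsilon\bigr).
\end{equation}
This contradicts \eqref{e:large}, because $p\leq K$ and $(p+1)(1+\delta)\leq4p$.
So $|g_j|<\|\g\|_\infty$ for all $j\notin\Omega$. At least one such $j$ exists, so
$\g\neq\0$ and the maximum is not attained on $S_k$ either.
Line~2 can therefore only choose an index in $\Omega\setminus S_k$.

{\em Step 2: stopping.}
By \eqref{e:RIP} and \eqref{e:large},
\[
\|\rr^k\|_2\geq\sqrt{1-\delta}\,\|\h\|_2-\epsilon
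\geq(1-\delta)\|\h\|_2-\epsilon>\epsilon .
\]
Hence, while $S_k$ is a proper subset of $\Omega$, the algorithm continues and adds a
new element of $\Omega$. Starting from $S_0=\emptyset$, it reaches $S_k=\Omega$ at
$k=|\Omega|$. Then $\x$ is feasible in line~4, so
$\|\rr^k\|_2\leq\|\y-\A\x\|_2\leq\epsilon$ and the algorithm stops. \hfill$\Box$

\medskip
For $\epsilon=0$, condition \eqref{e:xmin} is automatic, and the final residual
$\A(\x-\x^k)$ is zero. By \eqref{e:RIP} this forces $\x^k=\x$, which gives Mo's theorem
\cite[Theorem~III.1]{Mo15}.

\begin{corollary}
Under \eqref{e:delta}, OMP reconstructs every $K$-sparse $\x$ from $\y=\A\x$ in at most
$K$ iterations.
\end{corollary}

The example after Lemma~\ref{l:main} also leads quickly to the known sharpness of
\eqref{e:delta} \cite{WenZL13,Mo15}. Let $1/\sqrt{K+1}\leq t<1$. In $\mathbb{R}^{K+1}$,
the vectors
\[
\x=(1,\ldots,1,0)^T,\qquad \uu=\frac{(-1,\ldots,-1,K)^T}{\sqrt{K+1}}
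\]
have the same norm, so $\R\x=\uu$ for a Householder reflection $\R$.
Set $\A=(\I+t\R)^{1/2}$ and $\y=\A\x$. The eigenvalues of $\A^T\A$ are $1\pm t$, so
$\delta_{K+1}=t$. The first $K$ entries of $\A^T\y=\x+t\uu$ equal $1-t/\sqrt{K+1}>0$,
and the last entry, $tK/\sqrt{K+1}$, is at least as large. OMP may thus spend its first
iteration on a wrong index and fail to recover $\x$ in $K$ iterations.

\section{Comparison with existing proofs}
\label{s:com}

Mo \cite{Mo15} obtains the sharp constant from the identity
\begin{multline}
\label{e:Mo}
\|\A(\x+\alpha\e_j)\|_2^2-\|\A(\alpha^2\x-\alpha\e_j)\|_2^2\\
=(1-\alpha^4)\bigl(\|\A\x\|_2^2\pm\sqrt K\langle\A\x,\A_j\rangle\bigr),
\end{multline}
where $\e_j$ is a coordinate vector and $\alpha=\pm(\sqrt{K+1}-1)/\sqrt K$.
He applies the RIP to both squares and simplifies the resulting expression in $\alpha$.
This settles the noise-free case.

For noisy data, Wen et al.\ \cite{Wen16} use the projector onto the orthogonal
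complement of the selected columns to split the residual into a signal part and a noise
part. The signal part is handled by a projected, quantitative version of Mo's estimate,
whose proof is deferred to \cite{Wen17}. The noise part is bounded separately, and the
stopping rule calls on an RIP bound for projected matrices.
Ge and Chen \cite{GeC17} express the signal part through a pseudoinverse, and retain both
the splitting and a version of \eqref{e:Mo}. The proof of Li and Wen \cite{LiW18}, which
they relate to \cite{LiuFL17}, uses two projectors and a difference of squares with a
free parameter that is then optimized.

In Section~\ref{s:main}, the single line \eqref{e:CS} replaces these identities.
No projector or inverse matrix appears, because we never need a formula for the least
squares coefficients: whatever they are, $\|\h\|_2\geq\sqrt p\,\mu$.
Signal and noise pass through \eqref{e:CS} together, and the one inequality
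\eqref{e:large} governs both selection and stopping.
The source of the sharp constant is also visible. For $\vv=\0$, bounding each of
$\|\dd_\Omega\|_2$ and $|d_j|$ in \eqref{e:CS} by $\delta\|\h\|_2$ gives the older
threshold $1/(1+\sqrt K)$. They are, however, the lengths of orthogonal parts of one
vector of norm at most $\delta\|\h\|_2$, and this turns $1+\sqrt K$ into $\sqrt{1+K}$.

Several ingredients are borrowed. Treating $\A^T\rr^k$ as a proxy for the unrecovered
signal is central to \cite{NeeT09}, and is done entry by entry for OMP in \cite{DavW10}.
Maleh \cite{Mal11} analyzes OMP through the error $\x-\x^k$, and the bound
$\|\g_\Omega\|_2\leq\sqrt p\,\|\g\|_\infty$ is used, for example, in \cite{GeC17}.
Merging the deviations on two disjoint index sets into one norm, at the price of a factor
$\sqrt2$, is a step in Foucart's analysis of hard thresholding pursuit \cite{Fou11}.
Lemma~\ref{l:main} is a weighted form of that step. Our contribution is the observation
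that it gives the sharp theorem for OMP directly, noise included. We do not know of an
earlier proof along these lines.

Finally, we check that the same argument reaches the later refinements of
\eqref{e:xmin}. Neither is needed for Theorem~\ref{t:l2}.
Step~1 only requires \eqref{e:small} to fail, and Step~2 only requires
$\sqrt{1-\delta}\,\mu>2\epsilon$. So \eqref{e:xmin} may be replaced by
\[
\mu>\max\Bigl\{\frac{2\epsilon}{\sqrt{1-\delta}},\
\max_{1\leq p\leq K}\frac{\sqrt{(1+1/p)(1+\delta)}\,\epsilon}{1-\sqrt{p+1}\,\delta}\Bigr\}.
\]
Using $p\geq1$ in the numerator and $p\leq K$ in the denominator gives the condition of
\cite{GeC17} for an empty prior support.

For blocks of size one, the condition of \cite{LiW18} reads
\begin{equation}
\label{e:LW}
\mu>\frac{\epsilon}{\sqrt{1-\delta}}
+\frac{\sqrt{1+\delta}\,\epsilon}{1-\sqrt{K+1}\,\delta}.
\end{equation}
It suffices for Step~2, since $\sqrt{1-\delta^2}\geq1-\sqrt{K+1}\,\delta$.
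For Step~1, follow \cite{LiW18} in passing to the least squares fit $\z$ of $\y$
supported in $\Omega$, and let $\w=\y-\A\z$. Then $\A_\Omega^T\w=\0$, so the sum
$\vv=\A(\z-\x)+\w$ is orthogonal. Hence $\|\w\|_2\leq\epsilon$ and
$\|\z-\x\|_2\leq\epsilon/\sqrt{1-\delta}$.
Now take $\h=\z-\x^k$ and $\dd=\A^T\A\h-\h$. We have $\g_\Omega=\h_\Omega+\dd_\Omega$,
and $|g_j|\leq|d_j|+\sqrt{1+\delta}\,\epsilon$ for $j\notin\Omega$.
If such a $j$ maximized $|g_j|$, then the two steps of \eqref{e:CS} and
Lemma~\ref{l:RIP} with zero noise would give
\[
\|\h\|_2\leq\sqrt{p+1}\,\delta\|\h\|_2+\sqrt{p(1+\delta)}\,\epsilon .
\]
Since $\|\h\|_2\geq\sqrt p\,(\mu-\epsilon/\sqrt{1-\delta})$, this contradicts
\eqref{e:LW}.

\section{Conclusion}
\label{s:con}

The support recovery theorem of Wen et al.\ follows, with its original constants, from
two bounds on the distance between the correlation vector and the estimation error.
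The RIP bounds this distance from above, and a wrong selection bounds it from below.
Under \eqref{e:delta} and \eqref{e:xmin} the two bounds are incompatible, so OMP selects
only correct indices until the whole support has been found.

\end{document}
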